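\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\esp}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\sfX}{\mathsf X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mcg}{\mathcal G}
\newcommand{\Drift}{\mathbf{D(C,V,\phi,b)}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of subgeometric $f$-ergodicity\\ under a concave drift condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Douc, Fort and Guillin on subgeometric
convergence of continuous-time Markov processes. It yields all the conclusions
of that theorem, with the same rates and norms, under slightly weaker
assumptions. Jensen's inequality, applied along a Picard iteration, bounds the
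moments of a single regeneration time. One convolution equation turns these
moments into a summable estimate, and a telescoping series does the rest. The
only result borrowed from Markov chain theory is the existence of a small set.
\end{abstract}

\noindent{\bf Keywords:} Subgeometric ergodicity, drift condition, regeneration,
Wiener's lemma.

\noindent{\bf MSC 2020 subject classifications:} {\em Primary:} 60J25, 37A25.
{\em Secondary:} 60K05.

\section{Introduction}

This paper is about the speed at which a Markov process forgets its starting
point when a Lyapunov function $V$ decreases on average at rate $\phi(V)$
outside a petite set, with $\phi$ concave and sublinear. Douc, Fort and Guillin
\cite[Theorem 3.10]{DFG} showed that, if some skeleton is irreducible, the
process converges in total variation at the rate $\phi(R(t))$, where
$R'=\phi(R)$. They also obtained convergence in a scale of weighted norms, and
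pointwise and integrated bounds that are linear in $V(x)$. Our aim is a direct
proof of this whole statement.

The proof in \cite{DFG} adapts the concave transforms of \cite{DFMS} to
continuous time, by a discretization, in order to bound moments of hitting
times. It transfers these bounds to other sets and to a skeleton chain with the
tools of Meyn and Tweedie \cite{MT2} and Fort and Roberts \cite{FR}. It then
appeals to the discrete-time rate theorems of Tuominen and Tweedie \cite{TT}.

Shorter arguments are known for related statements. Hairer \cite{Hairer} treats
the total variation norm by coupling, for unbounded $\phi$ and with a coupling
condition assumed on the level sets of $V$. Bernou \cite{Bernou} links the
drift to an occupation-time condition by It\^o's formula, and takes convergence
from \cite{FR}. Ca\~nizo and Mischler \cite{CM} obtain comparable rates by
semigroup and interpolation arguments, assuming a local coupling condition on a
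region that is large in terms of the drift constants. In discrete time,
Andrieu, Fort and Vihola \cite{AFV} prove summable bounds with explicit
constants. Their bivariate drift requires $\phi\circ V$ to be large outside the
small set, and it replaces $\phi$ by $\epsilon\phi$ with $\epsilon<1$, which
changes the order of a stretched exponential rate.

The proof below follows a single copy of the process and has three steps.
\textit{(a)} The expected time spent in the petite set before a regeneration is
bounded. Adding a \emph{constant} to $V$ therefore removes the petite set from
the drift inequality, at no cost in the rate, and Jensen's inequality gives the
moments of the regeneration time. \textit{(b)} For an initial measure of total
mass zero, conservation of mass is a convolution equation, which we solve in a
weighted $\ell^1$ space. \textit{(c)} The distance to equilibrium is bounded by
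the tail of the series estimated in \textit{(b)}. We need no coupling,
stochastic calculus, theory of regular sets or discrete-time ergodic theorem,
and bounded $\phi$ is not a separate case. As in \cite{DFG}, the constants in
the ergodic theorem are not explicit.

Most of the ingredients are classical. Splitting is due to Athreya and Ney
\cite{AN} and Nummelin \cite{Num}. We use it in the form of \cite{MTY}, and
work with the residual kernel as in \cite{HL}. Bounds on the time spent in a
petite set appear in \cite[Chapter 14]{MT} and \cite{AFV}. Wiener's lemma has
long been used in renewal theory \cite{EFP,CNW,Frenk}, and the proof we include
adapts Newman's \cite{Newman}. Telescoping is the usual way to construct the
invariant law in contraction arguments such as \cite{CM}. What we have not found
elsewhere is the use of Lemma~\ref{lem:jensen} and of the constant shift in step
\textit{(a)}, and the resulting route to the full theorem.

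Section~\ref{sec:def} fixes the notation and Section~\ref{sec:main} states the
results. The proofs are in Appendix~\ref{app}.

\section{Definitions}\label{sec:def}

Let $(X_t)_{t\ge0}$ be a time-homogeneous Markov process with c\`adl\`ag paths
in a locally compact separable metric space $\sfX$. We write $(\mathcal F_t)$
for its filtration, $(P^t)$ for its transition function and $\pr_x$ for its law
started from $x$. Sets and functions are Borel. For a finite signed measure
$\mu$ and a positive function $g$, put
$\|\mu\|_g=|\mu|(g)=\sup_{|h|\le g}|\mu(h)|$. The letter $c$ denotes a finite
constant that may change from line to line. It never depends on time or on the
initial condition.

A set $C$ is \emph{petite} if there are a probability $\xi$ on $[0,\infty)$ and
a nonzero measure $\nu_\xi$ such that $\int P^t(x,\cdot)\,\xi(dt)\ge\nu_\xi$
for all $x\in C$. A set $A$ is \emph{accessible} for the skeleton $P^m$, $m>0$,
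if for every $x$ there is an integer $k$ with $P^{km}(x,A)>0$. The skeleton is
\emph{irreducible} if there is a nonzero $\sigma$-finite measure whose sets of
positive measure are all accessible. We use the existence theorem for small
sets \cite[Theorem 5.2.2]{MT}: \emph{if $P^m$ is irreducible, there are a
positive multiple $T$ of $m$, a set $A$ accessible for $P^m$, a probability
$\nu$ and $\varepsilon>0$ such that}
\begin{equation}\label{eq:small}
 P^T(x,\cdot)\ge\varepsilon\ind_A(x)\,\nu\quad(x\in\sfX),\qquad \nu(A)>0 .
\end{equation}

For a continuous nondecreasing concave function
$\psi:[1,\infty)\to(0,\infty)$, let $H_\psi(v)=\int_1^v du/\psi(u)$. Since
$\psi$ grows at most linearly, $H_\psi^{-1}$ is defined on $[0,\infty)$. It is
the unique solution of
\begin{equation}\label{eq:ode}
 R(t)=1+\int_0^t\psi(R(s))\,ds .
\end{equation}

Let $\mathcal I$ be the set of pairs $(\Psi_1,\Psi_2)$ of nondecreasing
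functions from $(0,\infty)$ to $(0,\infty)$ with $\Psi_1(u)\Psi_2(v)\le u+v$.
It contains all the pairs considered in \cite{DFG}, namely the inverse Young
pairs, $(\mathrm{Id},\ind)$ and $(\ind,\mathrm{Id})$. Finally, $\Lambda$ is the
class of subgeometric rates of \cite{DFG}. We only use the fact that its
elements have a positive lower limit at infinity.

\section{Main results}\label{sec:main}

The standing assumption is the drift condition of \cite{DFG}.
\begin{enumerate}
\item[] $\Drift$: the set $C$ is petite, $V:\sfX\to[1,\infty)$, the function
$\phi:[1,\infty)\to(0,\infty)$ is nondecreasing, concave and differentiable,
$b<\infty$, and
\begin{equation}\label{eq:drift}
 P^tV+\int_0^tP^s(\phi\circ V)\,ds\le V+b\int_0^tP^s\ind_C\,ds,\qquad t\ge0 .
\end{equation}
\end{enumerate}
Set $f_*=\phi\circ V$ and $r_*=\phi\circ H_\phi^{-1}=(H_\phi^{-1})'$. Both are
at least $\phi(1)$. The function $(\log r_*)'=\phi'\circ H_\phi^{-1}$ is
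nonnegative and nonincreasing. Hence $r_*$ is nondecreasing and
\begin{equation}\label{eq:sub}
 r_*(s+t)\le \frac{r_*(s)\,r_*(t)}{r_*(0)},\qquad\text{and}\qquad
 \frac{\log r_*(t)}{t}\to0\ \text{ if }\lim_{\infty}\phi'=0 .
\end{equation}

\subsection{Modulated moments}

The rate $r_*$ comes from a comparison with the equation \eqref{eq:ode}.

\begin{lem}\label{lem:jensen}
Let $\psi:[1,\infty)\to(0,\infty)$ be continuous, nondecreasing and concave. On
a space with a filtration $(\mcg_t)$, let $\tau$ be a stopping time and $Y$ a
progressively measurable process with values in $[1,\infty)$ and
$\esp Y_0<\infty$. Suppose that for each $t\ge0$,
\begin{equation}\label{eq:super}
 Y_t\ge1+\esp\Big[\int_t^\tau\psi(Y_s)\,ds\,\Big|\,\mcg_t\Big]
 \qquad\text{a.s. on }\{\tau>t\}.
\end{equation}
Then $\esp\,H_\psi^{-1}(\tau)\le\esp Y_0$.
\end{lem}

A first consequence is the hitting-time estimate \cite[Theorem 3.1]{DFG}, with
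its original constants. It is not needed for the ergodic theorem. As in
\cite{DFG}, the filtration is taken so that
$\tau_C(\delta)=\inf\{t\ge\delta:X_t\in C\}$ is a stopping time when $C$ is
closed.

\begin{theo}\label{th:hit}
Assume $\Drift$ with $C$ closed. For all $x\in\sfX$ and $\delta>0$,
\begin{align*}
 \esp_x\int_0^{\tau_C(\delta)}f_*(X_s)\,ds&\le V(x)-1+b\delta,\\
 \esp_x\int_0^{\tau_C(\delta)}r_*(s)\,ds&\le V(x)-1+\frac b{\phi(1)}\int_0^\delta r_*(s)\,ds .
\end{align*}
\end{theo}

\subsection{Regeneration and summability}

In this subsection we assume $\Drift$, that $\lim_\infty\phi'=0$, and that a
skeleton $P^m$ is irreducible. Fix $T,A,\varepsilon,\nu$ as in
\eqref{eq:small}, and define
\[
 K=P^T,\qquad Q(x,\cdot)=K(x,\cdot)-\varepsilon\ind_A(x)\,\nu,\qquad
 w_n(x)=r_*(nT)+f_*(x).
\]
The first statement is a weak form of \cite[Proposition 6.1]{MT2}, which we
prove directly. It says that $A$ is reached from $C$ at any prescribed phase
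modulo $T$.

\begin{lem}\label{lem:phase}
There are $t_0,\gamma>0$ such that $P^t(x,A)\ge\gamma$ for all $x\in C$ and
$t\in[t_0,t_0+T]$.
\end{lem}

The next two propositions are steps \textit{(a)} and \textit{(b)} of the
introduction.

\begin{prop}\label{prop:Q}
We have $\sum_{n\ge0}Q^nw_n\le cV$.
\end{prop}

\begin{prop}\label{prop:K}
For every finite signed measure $\mu$ with $\mu(\sfX)=0$,
\[
 \sum_{n\ge0}\|\mu K^n\|_{w_n}\le c\,\|\mu\|_V .
\]
\end{prop}

\subsection{$f$-ergodicity at a subgeometric rate}

\begin{theo}\label{th:main}
Assume $\Drift$, that $\lim_\infty\phi'=0$, and that some skeleton is
irreducible. Then the process has a unique invariant probability $\pi$, and
$\pi(f_*)<\infty$. Let $(\Psi_1,\Psi_2)\in\mathcal I$, and put
$\rho=(\Psi_1\circ r_*)\vee1$ and $g=(\Psi_2\circ f_*)\vee1$. For every
probability $\lambda$ with $\lambda(V)<\infty$,
\begin{equation}\label{eq:1}
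 \lim_{t\to\infty}\rho(t)\int\lambda(dx)\,\|P^t(x,\cdot)-\pi\|_g=0 .
\end{equation}
For all $x,y\in\sfX$,
\begin{align}
 \sup_{t\ge0}\ \rho(t)\,\|P^t(x,\cdot)-\pi\|_g&\le c\,V(x),\label{eq:2}\\
 \int_0^\infty\rho(t)\,\|P^t(x,\cdot)-P^t(y,\cdot)\|_g\,dt&\le c\,\{V(x)+V(y)\}.\label{eq:3}
\end{align}
If moreover $(\Psi_1\circ r_*)'\in\Lambda$, then
\begin{equation}\label{eq:4}
 \int_0^\infty\{(\Psi_1\circ r_*)'(t)\vee1\}\,\|P^t(x,\cdot)-\pi\|_g\,dt\le c\,V(x).
\end{equation}
\end{theo}

These are the four conclusions of \cite[Theorem 3.10]{DFG}. That theorem also
assumes that $\sup_CV<\infty$, that $C$ is closed, that $V$ is c\`adl\`ag and
that the process is strong Markov. None of these is used here.

\appendix
\section{Proofs}\label{app}

We first record the stopped form of the drift condition. Let $(\mcg_t)$ be a
filtration for which $X$ is Markov with transition function $(P^t)$, and let
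$\tau$ be a stopping time. Then, $\pr_x$-a.s. on $\{\tau>t\}$,
\begin{equation}\label{eq:stop}
 1+\esp_x\Big[\int_t^\tau f_*(X_s)\,ds\,\Big|\,\mcg_t\Big]
 \le V(X_t)+b\,\esp_x\Big[\int_t^\tau\ind_C(X_s)\,ds\,\Big|\,\mcg_t\Big].
\end{equation}
Indeed, by \eqref{eq:drift}, $V(X_s)+\int_0^s(f_*-b\ind_C)(X_u)\,du$ is a
supermartingale. Sample it at finitely valued stopping times $\tau_n\ge t$ with
$\tau\wedge n\le\tau_n\le(\tau\vee t)+2^{-n}$, use $V(X_{\tau_n})\ge1$, and let
$n\to\infty$.

\subsection{Proof of Lemma~\ref{lem:jensen}}

Taking $t=0$ in \eqref{eq:super} gives $\psi(1)\,\esp\tau\le\esp Y_0$, so $\tau$
is a.s. finite. Let $R_0=1$ and $R_{k+1}(t)=1+\int_0^t\psi(R_k(s))\,ds$. By
induction $R_k\le R_{k+1}\le H_\psi^{-1}$. The limit solves \eqref{eq:ode}, so
$R_k\uparrow H_\psi^{-1}$. We claim that for all $k$ and $t$,
\[
 Y_t\ge\esp[R_k(\tau-t)\mid\mcg_t]\qquad\text{a.s. on }\{\tau>t\}.
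\]
This is clear for $k=0$. If it holds for $k$, Jensen's inequality gives
$\psi(Y_s)\ge\esp[\psi(R_k(\tau-s))\mid\mcg_s]$ on $\{\tau>s\}$. Insert this in
\eqref{eq:super} and use Fubini's theorem: on $\{\tau>t\}$,
\[
 Y_t\ge1+\esp\Big[\int_t^\tau\psi(R_k(\tau-s))\,ds\,\Big|\,\mcg_t\Big]
 =\esp[R_{k+1}(\tau-t)\mid\mcg_t].
\]
This proves the claim. Take $t=0$ and let $k\to\infty$, noting that
$Y_0\ge1=H_\psi^{-1}(\tau)$ on $\{\tau=0\}$. \qed

\subsection{Proof of Theorem~\ref{th:hit}}

For $\tau=\tau_C(\delta)$, the right side of \eqref{eq:stop} is at most
$V(X_t)+b(\delta-t)^+$. The case $t=0$ is the first bound.

For the second, let $\kappa=b/\phi(1)$. Dividing \eqref{eq:drift} by $t$ and
letting $t\to\infty$ shows that $\kappa\ge1$. Put
$\beta(t)=\kappa\int_0^{(\delta-t)^+}r_*$ and $Y_t=V(X_t)+\beta(t)$. For
$s<\delta$ we have $\beta(s)=\kappa\{H_\phi^{-1}(\delta-s)-1\}$, so concavity,
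used twice, gives
\[
 \phi(Y_s)-f_*(X_s)\le\phi(1+\beta(s))-\phi(1)
 \le\kappa\{r_*(\delta-s)-\phi(1)\}=\kappa\, r_*(\delta-s)-b .
\]
For $s\ge\delta$ the left side vanishes. As $\tau\ge\delta$, on $\{\tau>t\}$ we
get
\[
 \int_t^\tau\phi(Y_s)\,ds\le\int_t^\tau f_*(X_s)\,ds+\beta(t)-b(\delta-t)^+ .
\]
Thus \eqref{eq:stop} implies \eqref{eq:super} with $\psi=\phi$, and
Lemma~\ref{lem:jensen} gives $1+\esp_x\int_0^\tau r_*\le V(x)+\beta(0)$. \qed

\subsection{Proof of Lemma~\ref{lem:phase}}

Let $h(t)=\nu P^t(A)$. By \eqref{eq:small}, for every probability $\eta$,
\begin{equation}\label{eq:chain}
 \eta P^{s+T+t}(A)\ge\varepsilon\,\eta P^s(A)\,h(t),\qquad s,t\ge0 .
\end{equation}
Since $A$ is accessible, for each $s\in[0,m)$ there is $k$ with $h(s+km)>0$.
Hence $E=\{h\ge\alpha\}$ has positive Lebesgue measure for some $\alpha>0$, and
$E+E$ contains a nondegenerate interval by Steinhaus' theorem. Take $\eta=\nu$
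in \eqref{eq:chain}: if $h$ is bounded away from zero on a set $I$, the same is
true on $I+I+T$. Starting from $I=E$ and iterating, we see that $h$ is bounded
away from zero on arbitrarily long intervals.

We may assume $C\neq\emptyset$. By accessibility, $\beta=\nu_\xi P^{km}(A)>0$
for some $k$, and then $\int P^{s+km}(x,A)\,\xi(ds)\ge\beta$ on $C$. Choose
$M>km$ with $\xi((M-km,\infty))<\beta/2$. For each $x\in C$ there is then
$s_x\in[0,M]$ with $P^{s_x}(x,A)\ge\beta/2$. Let $J=[t_0-M-T,t_0]$ be an
interval in $[0,\infty)$ with $\inf_Jh>0$. For $t\in[t_0,t_0+T]$ we have
$t-s_x-T\in J$, so \eqref{eq:chain} with $\eta=\delta_x$ gives
$P^t(x,A)\ge\varepsilon(\beta/2)\inf_Jh$. \qed

\subsection{Proof of Proposition~\ref{prop:Q}}

\textit{(i) The regeneration time.} The Borel $\sigma$-field is countably
generated, so there is a jointly measurable density $p:\sfX^2\to[0,1]$ with
$p(x,y)K(x,dy)=\varepsilon\ind_A(x)\nu(dy)$. Let $U_1,U_2,\dots$ be independent
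uniform variables on $[0,1]$, independent of the process and its filtration.
Put
\[
 \tau=\inf\{nT:\ n\ge1,\ U_n<p(X_{(n-1)T},X_{nT})\},\qquad
 \mcg_t=\mathcal F_t\vee\sigma(U_n:nT\le t).
\]
Then $X$ is Markov for $(\mcg_t)$, $\tau$ is a stopping time, and
$Q^n(x,\cdot)=\pr_x(X_{nT}\in\cdot\,,\ \tau>nT)$.

Given $s\ge0$, choose $n$ with $nT-s\in[t_0,t_0+T]$. Given $\mcg_s$, the event
$\{U_{n+1}<p(X_{nT},X_{(n+1)T})\}$ has probability
$\varepsilon P^{nT-s}(X_s,A)$, and it forces $\tau\le s+L$, where $L=t_0+2T$.
By Lemma~\ref{lem:phase},
\[
 \varepsilon\gamma\,\ind_C(X_s)\,\ind_{\{\tau>s\}}\le\pr_x(s<\tau\le s+L\mid\mcg_s).
\]
The set of $s$ with $s<\tau\le s+L$ has length at most $L$. Integrating over
$s\ge t$, we find that the last term of \eqref{eq:stop} is at most the constant
$B=bL/(\varepsilon\gamma)$. Therefore
\begin{equation}\label{eq:shift}
 V(X_t)+B\ge1+\esp_x\Big[\int_t^\tau f_*(X_s)\,ds\,\Big|\,\mcg_t\Big]
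 \qquad\text{on }\{\tau>t\}.
\end{equation}

\textit{(ii) Its moments.} Let $\kappa=\phi(1)/(1+B)$, and define
\[
 \psi(v)=\kappa v\quad(1\le v\le1+B),\qquad
 \psi(v)=\min\{\kappa v,\phi(v-B)\}\quad(v\ge1+B).
\]
This function is positive, continuous, nondecreasing and concave, and
$\psi(v+B)\le\phi(v)$ for $v\ge1$. By \eqref{eq:shift}, Lemma~\ref{lem:jensen}
applies to $Y_t=V(X_t)+B$ and gives $\esp_xH_\psi^{-1}(\tau)\le V(x)+B$.

Since $\phi'\to0$, we have $\psi(v+B)=\phi(v)$ for large $v$. Hence
$H_\psi(v+B)\le H_\phi(v)+t_1$ for some constant $t_1\geq 0$ and all $v\ge1$.
Also $(\log H_\psi^{-1})'\le\kappa$, because $\psi(v)\le\kappa v$. It follows
that $H_\phi^{-1}(t)\le H_\psi^{-1}(t+t_1)\le e^{\kappa t_1}H_\psi^{-1}(t)$.
Together with \eqref{eq:shift} at $t=0$, this gives
\begin{equation}\label{eq:mom}
 \esp_x\int_0^\tau\{r_*(s)+f_*(X_s)\}\,ds\le c\,V(x).
\end{equation}

\textit{(iii) From integrals to sums.} By Jensen's inequality and
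\eqref{eq:drift}, for $0\le u\le T$,
\begin{equation}\label{eq:Pf}
 P^uf_*\le\phi(V+bT)\le f_*+\phi(1+bT)\le c\,f_* .
\end{equation}
Thus $Qf_*\le P^uP^{T-u}f_*\le cP^uf_*$, and averaging over $u$ gives
$Qf_*\le c\int_0^TP^uf_*\,du$. Since $\tau$ is a multiple of $T$ and $r_*$ is
nondecreasing,
\[
 \sum_{n\ge0}Q^{n+1}f_*(x)\le c\,\esp_x\int_0^\tau f_*(X_s)\,ds,\qquad
 \sum_{n\ge0}r_*(nT)\,Q^n\ind(x)\le\frac1T\,\esp_x\int_0^\tau r_*(s)\,ds .
\]
The remaining term satisfies $f_*\le cV$, so \eqref{eq:mom} completes the
proof. \qed

\subsection{Proof of Proposition~\ref{prop:K}}

Assume $\|\mu\|_V<\infty$. Note that $\nu(V)<\infty$, because
$\varepsilon\nu(V)\le KV(x)\le V(x)+bT$ for $x\in A$. Put
$\omega_n=r_*(nT)/r_*(0)\ge1$. By \eqref{eq:sub}, we have
$\omega_{n+k}\le\omega_n\omega_k$, $w_{n+k}\le\omega_kw_n$ and
$\omega_n^{1/n}\to1$. The power series $a(z)=\sum a_nz^n$ with
\[
 \|a\|:=\sum_{n\ge0}\omega_n|a_n|<\infty
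\]
form a Banach algebra $\mathcal W$, and $|a(z)|\le\|a\|$ for $|z|\le1$.

\textit{(i) The convolution equation.} Let $a_k=\varepsilon\,\mu K^k(A)$, so
that $\mu K^{k+1}=\mu K^kQ+a_k\nu$. By induction,
\begin{equation}\label{eq:last}
 \mu K^n=\mu Q^n+\sum_{k<n}a_k\,\nu Q^{n-1-k}.
\end{equation}
Take $w_n$-norms, sum over $n$, and apply Proposition~\ref{prop:Q}:
\[
 \sum_n\|\mu K^n\|_{w_n}
 \le\sum_n|\mu|(Q^nw_n)+\omega_1\|a\|\sum_j\nu(Q^jw_j)
 \le c\|\mu\|_V+c\|a\| .
\]
It remains to show that $\|a\|\le c\|\mu\|_V$. Put $q_n=\nu Q^n(\sfX)$ and
$d_n=\mu Q^{n+1}(\sfX)$. Proposition~\ref{prop:Q} gives $q\in\mathcal W$ and
$\|d\|\le c\|\mu\|_V$. Since $\mu K^{n+1}$ has total mass zero,
\eqref{eq:last} gives $\sum_{k\le n}a_kq_{n-k}=-d_n$, that is,
\[
 a(z)\,q(z)=-d(z),\qquad |z|<1 .
\]
The series $q$ does not depend on $\mu$, so it suffices to prove that
$1/q\in\mathcal W$.

\textit{(ii) $q$ has no zero in the closed unit disc.} The sequence $q_n$
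decreases from $1$ to $0$, and $q_0-q_1=\varepsilon\nu(A)>0$. Clearly
$q(1)\ge1$. For $|z|\le1$ and $z\ne1$,
\[
 \operatorname{Re}\{(1-z)q(z)\}
 =\sum_{n\ge1}(q_{n-1}-q_n)(1-\operatorname{Re}z^n)
 \ge\varepsilon\nu(A)(1-\operatorname{Re}z)>0 .
\]

\textit{(iii) Inversion, after Newman \cite{Newman}.} Let
$3\delta=\min_{|z|\le1}|q(z)|$, and choose a polynomial $\tilde q$ with
$\|\tilde q-q\|\le\delta$. Then $|\tilde q|\ge2\delta$ on the unit disc, so
$|\tilde q|\ge3\delta/2$ on a closed disc of some radius $\sigma>1$. By
Cauchy's estimates,
\[
 \|\tilde q^{\,-k}\|\le(3\delta/2)^{-k}\sum_n\omega_n\sigma^{-n},\qquad k\ge1,
\]
and the last sum is finite because $\omega_n^{1/n}\to1$. The terms of the series
$\sum_{k\ge0}(\tilde q-q)^k\,\tilde q^{\,-k-1}$ thus have norm at most
$c\,(2/3)^k$. The series converges in $\mathcal W$, and its sum is $1/q$. \qed

\subsection{Proof of Theorem~\ref{th:main}}

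\textit{(i) The invariant probability.} Put $\mu_x=\delta_x-\delta_xK$ and
$e_k(x)=\|\mu_xK^k\|_{w_k}$. Since $KV\le V+bT$, Proposition~\ref{prop:K} gives
\begin{equation}\label{eq:e}
 \sum_{k\ge0}e_k(x)\le c\,V(x).
\end{equation}
Hence $\delta_xK^n$ converges in $\|\cdot\|_{f_*}$, and so in total variation,
to a probability $\pi$ with $\pi(f_*)<\infty$. The limit does not depend on
$x$, by Proposition~\ref{prop:K} with $\mu=\delta_x-\delta_y$. By dominated
convergence, $\eta K^n\to\pi$ for every probability $\eta$. In particular
$\pi K=\pi$, and there is at most one invariant probability. Finally,
$\pi P^u=(\pi P^u)K^n\to\pi$ for every $u\ge0$, so $\pi$ is invariant.

\textit{(ii) Interpolation.} Since $r_*,f_*\ge\phi(1)$, we have
$\rho\le c\,\Psi_1\circ r_*$ and $g\le c\,\Psi_2\circ f_*$. Hence
$\rho(t)g(x)\le c\{r_*(t)+f_*(x)\}$. With \eqref{eq:sub} and \eqref{eq:Pf},
this shows that for every finite signed measure $\eta$,
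\begin{equation}\label{eq:interp}
 \rho((k+1)T)\,\|\eta P^u\|_g\le c\,\|\eta\|_{w_k},\qquad k\ge0,\quad 0\le u\le T .
\end{equation}
Take $\eta=(\delta_x-\delta_y)K^k$, integrate over $u$ and sum over $k$. As
$\rho$ is nondecreasing, Proposition~\ref{prop:K} gives \eqref{eq:3}.

\textit{(iii) Telescoping.} For $t=nT+u$ with $0\le u<T$, we have
$P^t(x,\cdot)-\pi=\sum_{k\ge n}\mu_xK^kP^u$ in total variation. By
\eqref{eq:interp},
\begin{equation}\label{eq:tail}
 \|P^t(x,\cdot)-\pi\|_g\le c\sum_{k:\,(k+1)T>t}\frac{e_k(x)}{\rho((k+1)T)} .
\end{equation}
Thus $\rho(t)\|P^t(x,\cdot)-\pi\|_g$ is at most a constant times a tail of the
series \eqref{eq:e}. This gives \eqref{eq:2}, and \eqref{eq:1} follows by
dominated convergence.

For \eqref{eq:4}, let $\theta=(\Psi_1\circ r_*)'\vee1$. Since $\Psi_1\circ r_*$
is positive and nondecreasing, $\int_0^t(\Psi_1\circ r_*)'\le\rho(t)$. The
integrand has a positive lower limit and $\rho\ge1$, so also $t\le c\rho(t)$.
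Hence $\int_0^t\theta\le c\rho(t)$. Multiply \eqref{eq:tail} by $\theta(t)$ and
integrate:
\[
 \int_0^\infty\theta(t)\,\|P^t(x,\cdot)-\pi\|_g\,dt
 \le c\sum_{k\ge0}\frac{e_k(x)}{\rho((k+1)T)}\int_0^{(k+1)T}\theta(t)\,dt
 \le c\,V(x).
\]
This is \eqref{eq:4}. \qed

\end{document}
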